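\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{B}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{r}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\csm}{csm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

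\begin{document}

\title{The Todd genus of tropical matroid varieties and its sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersecting the Chern cycles of a $d$-dimensional matroid variety yields Riemann--Roch numbers $\chi^0,\ldots,\chi^d$, the first of which is the Todd genus. For complex hyperplane arrangements, vanishing theorems force $(-1)^{d-i}\chi^i\geq 0$. We show that this sign rule fails in tropical intersection theory. It holds for all matroids representable over a given field if and only if the field has characteristic zero. The proof expresses the Todd genus of a series-parallel extension of an arbitrary matroid as an expected value of twisted Euler characteristics.
\end{abstract}

\maketitle

\section{Introduction}

The local models of smooth tropical varieties are the fans $X_M=\trop(M)/L$, where $\trop(M)$ is the matroid variety of a matroid $M$ of rank $d+1$ and $L=\R\cdot(1,\ldots,1)$. Shaw \cite{Shaw} and Fran\c{c}ois and Rau \cite{FR} constructed an intersection product of cycles on $X_M$. L\'opez de Medrano, Rinc\'on and Shaw \cite{LRS1,LRS2} found cycles on $X_M$ which play the role of Chern classes. Hence every matroid has Chern numbers \cite{Mannino}. Inserting them into Hirzebruch's formula for the Euler characteristic of the sheaf of $i$-forms gives rational numbers $\chi^0(M),\ldots,\chi^d(M)$. They are the contributions of a vertex of type $M$ to the corresponding characteristic numbers of a smooth tropical variety.

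If $M$ comes from a complex hyperplane arrangement, then classical vanishing theorems imply the \emph{sign rule}
\begin{equation}\label{rule}
  (-1)^{d-i}\chi^i(M)\geq 0\qquad\text{for } i=0,\ldots,d.
\end{equation}
For $i=0$ this is the logarithmic form of the inequality $(-1)^{\dim Y}\chi(\OO_Y)\geq 0$ of Green and Lazarsfeld for smooth subvarieties $Y$ of abelian varieties \cite{GL}. Many inequalities between intersection numbers of complex arrangements have turned out to hold for all matroids \cite{AHK,BEST}, and it is natural to ask the same of \eqref{rule}.

We show that the answer is no. The sign rule holds for all matroids representable over a field $K$ if and only if $K$ has characteristic zero. For every prime $p$ and every large $d$, there is a matroid over $\FF_p$ for which the Todd genus, and even a fixed positive proportion of the numbers $\chi^i$, has the wrong sign (theorem \ref{main}). In particular, a linear inequality between Chern numbers separates the local models of tropical geometry from those which come from complex geometry.

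The closest earlier results are of a positive nature. Mannino \cite{Mannino} bounded the ratio of the two Chern numbers in rank $3$. Eur, Fink and Larson \cite{EFL} proved vanishing theorems for certain nef line bundles on arbitrary matroids. Hiatt, Simpson, Wang and Wu \cite{HSWW} proved the Green--Lazarsfeld inequality for subvarieties of tropical abelian varieties which are locally tropicalisations of well-behaved complex varieties. On the negative side, Cascini and Tanaka \cite{CT} showed that Kawamata--Viehweg vanishing fails on the blow-up of a plane in all its $\FF_q$-points. The numerical content of their example is our starting point (example \ref{plane}). It does not violate \eqref{rule} by itself, since the Todd genus has the expected sign for every matroid with $d\leq 3$. The new step is a way of turning one wrong \emph{twisted} Euler characteristic into a wrong \emph{untwisted} Todd genus.

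For complex arrangements, these twisted Euler characteristics are familiar from cyclic covers \cite{EV} and from the spectrum \cite{BS}. Replacing edges by theta graphs is a device known from Sokal's work on chromatic roots \cite{Sokal}. Series-parallel extensions were recently used by Li and Shao \cite{LS} to produce negative Ehrhart coefficients.

Section 2 describes the Chern cycles by piecewise polynomials. In section 3 we attach to every matroid a function $\eps_M$ on a real torus whose mean value is $(-1)^d\chi^0(M)$. Section 4 studies this function under tropical modifications and parallel connections. In section 5 we deduce that the Todd genera of the series-parallel extensions of $M$ detect every generic value of $\eps_M$. We apply this to finite projective planes in section 6, and prove the main theorem in section 7. Our results are local. They do not settle the sign rule for compact smooth tropical varieties, nor the Miyaoka--Yau inequality for matroids (see remark \ref{open}).

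\begin{convention}
All matroids are loopfree and of positive rank. We use the sign conventions of \cite{FR}, and refer to \cite{Oxley} for matroid theory. We write $\{t\}=t-\lfloor t\rfloor$ and $Q(z)=z/(1-e^{-z})$.
\end{convention}

\section{Preliminaries}

Let $M$ be a matroid of rank $d+1$ on a set $E$. A point $x\in\R^E$ lies in $\trop(M)$ if and only if all sets $\{i:x_i\leq t\}$ are flats. The fine subdivision of the $d$-dimensional cycle $X_M$ has one ray for each flat $F\neq\emptyset,E$, generated by $V_F=-\sum_{i\in F}e_i$. Its cones correspond to chains of flats.

Let $\Sigma$ be any unimodular fan with support $|X_M|$. For a ray $\rho$ with primitive generator $u_\rho$, let $z_\rho$ be the function which is linear on each cone, equals $1$ at $u_\rho$, and vanishes on the other rays. These functions generate the ring of real piecewise polynomials on $\Sigma$. We denote by $A(\Sigma)$ the quotient of this ring by the ideal generated by the linear functions. It is the Chow ring, with real coefficients, of the smooth complex toric variety $Y_\Sigma$, and $z_\rho$ is the class of the boundary divisor $D_\rho$ (cf.\ \cite[section 5]{AHK}). Since $A(\Sigma)$ vanishes in degrees above $d$, we can evaluate power series in it.

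There is a degree map $\deg:A^d(\Sigma)\to\R$ which sends $\prod_{\rho\subseteq\sigma}z_\rho$ to $1$ for each maximal cone $\sigma$. We extend it by zero to the other degrees. On a product of $d$ piecewise linear functions it is the tropical intersection number of these functions with $X_M$.

Next we describe the Chern cycles. Let $x\in\trop(M)$, and let $B$ be a basis of minimal $x$-weight. By the greedy algorithm,
\begin{equation}\label{greedy}
  |\{i\in B:x_i\leq t\}|=\rank(\{i\in E:x_i\leq t\})\qquad\text{for all }t\in\R.
\end{equation}
So the multiset $\{x_i:i\in B\}$ does not depend on $B$. As $x\in\trop(M)$, every element of $E$ lies in some basis of minimal weight.

\begin{definition}
Fix $j\in E$. The \emph{Chern roots} of $M$ at $x$ form the multiset
\[
  R_M(x)=\{x_i-x_j: i\in B\setminus j\},
\]
where $B$ is a basis of minimal $x$-weight containing $j$. Let $c_k$ be the $k$-th elementary symmetric function of the Chern roots, regarded as a function on $X_M$. A unimodular fan with support $|X_M|$ is \emph{admissible} if each $c_k$ is polynomial on each of its cones.
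\end{definition}

The fine subdivision is admissible. Changing $j$ adds one and the same linear function to all members of $R_M\cup\{0\}$. Hence it affects neither admissibility nor the class of $c_k$ in $A(\Sigma)$.

Berget, Eur, Spink and Tseng proved that $c_k\cdot X_M$ is the Chern--Schwartz--MacPherson cycle $\csm_{d-k}(M)$ of \cite{LRS1}; see \cite[theorem C]{BEST}, where $c_k$ is denoted $c_k(\mathcal S_M)$. Now $c_k$ is a polynomial in rational functions. By \cite[6.4, properties (6) and (8)]{FR}, the intersection product on $X_M$ therefore satisfies
\[
  \csm_{d-k_1}(M)\cdots\csm_{d-k_m}(M)=c_{k_1}\cdots c_{k_m}\cdot X_M .
\]
Thus the Chern numbers of $M$ can be computed in $A(\Sigma)$ for any admissible $\Sigma$.

\begin{definition}
We define $\Td(M)$ and $\omega_0,\ldots,\omega_d$ in $A(\Sigma)$ by
\[
  \Td(M)=\prod_{y\in R_M}Q(y),\qquad \sum_i\omega_iu^i=\prod_{y\in R_M}(1+ue^{-y}).
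\]
The \emph{Riemann--Roch numbers} of $M$ are $\chi^i(M)=\deg(\omega_i\Td(M))$, and $\chi^0(M)$ is the \emph{Todd genus}. We set $h^i(M)=(-1)^{d-i}\chi^i(M)$ and
\[
  h_M(u)=\sum_i h^i(M)u^i=(-1)^d\deg\prod_{y\in R_M}Q(y)(1-ue^{-y}).
\]
\end{definition}

Each $h^i$ is a universal linear combination of Chern numbers. The sign rule says that $h_M$ has non-negative coefficients.

\begin{example}\label{triangle}
The triangle $U_{2,3}$ has a single Chern root, of degree $-1$. Hence $h_{U_{2,3}}(u)=(1+u)/2$.
\end{example}

\begin{remark}\label{low}
For $d=1,2,3$, the number $h^0(M)$ is the degree of $-c_1/2$, $(c_1^2+c_2)/12$ and $-c_1c_2/24$ respectively. Up to a linear function, $-c_1$ is the convex function $\max_B(-\sum_{i\in B}x_i)$. Moreover, the weights of $\csm_{d-2}(M)$ are products of beta invariants, hence non-negative. It follows that $h^0(M)\geq0$ for all matroids with $d\leq 3$.
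\end{remark}

\section{Twisting by linear functions}

Let $\Lambda_M=\{\lambda\in\R^E:\sum_i\lambda_i=0\}$. We regard $\lambda\in\Lambda_M$ as the linear function $\langle\lambda,x\rangle=-\sum_i\lambda_ix_i$ on $\R^E/L$. Its value at $V_F$ is $\lambda(F):=\sum_{i\in F}\lambda_i$. We equip the torus $T_M=\Lambda_M/(\Lambda_M\cap\Z^E)$ with its invariant probability measure.

\begin{definition}
For an admissible fan $\Sigma$ and $\lambda\in\Lambda_M$ we set
\[
  \Theta_\Sigma(\lambda)=\prod_\rho Q(z_\rho)\,e^{-\{\langle\lambda,u_\rho\rangle\}z_\rho}\in A(\Sigma).
\]
The \emph{twisted Euler characteristic} of $M$ is
\[
  \eps_M(\lambda)=(-1)^d\deg\big(\Td(M)\,\Theta_\Sigma(\lambda)\big).
\]
\end{definition}

It only depends on the class of $\lambda$ in $T_M$. The function $\sum_\rho\langle\lambda,u_\rho\rangle z_\rho$ is linear, hence zero in $A(\Sigma)$. Therefore
\begin{equation}\label{theta}
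  \Theta_\Sigma(\lambda)=\Td(Y_\Sigma)\,\ch\OO(D_{\Sigma,\lambda}),\qquad\text{where } D_{\Sigma,\lambda}=\sum_\rho\lfloor\langle\lambda,u_\rho\rangle\rfloor D_\rho .
\end{equation}

\begin{lemma}\label{independent}
The number $\eps_M(\lambda)$ does not depend on the admissible fan.
\end{lemma}

\begin{proof}
Any two admissible fans have a common unimodular refinement. So let $\Sigma'$ be a unimodular refinement of $\Sigma$, and let $f:Y_{\Sigma'}\to Y_\Sigma$ be the induced proper birational morphism. Prescribing the integers $\lfloor\langle\lambda,u_\rho\rangle\rfloor$ for the rays of $\Sigma'$ imposes finitely many rational linear inequalities on $\lambda$. By \eqref{theta} we can thus assume that $\lambda$ is rational.

We claim that $Rf_*\OO(D_{\Sigma',\lambda})=\OO(D_{\Sigma,\lambda})$. Consider the affine chart of a cone $\sigma\in\Sigma$. Over this chart, the sections of both sheaves are spanned by the characters $m$ for which $m+\lambda$ is non-negative on $\sigma$. For the higher direct images we use Demazure vanishing \cite[theorem 9.3.5]{CLS}: if $\Delta$ is a nef invariant $\mathbb Q$-divisor on a toric variety whose fan has convex support, then $\OO(\lfloor\Delta\rfloor)$ has no higher cohomology. This applies to the preimage of the chart and to $\Delta=\sum_\rho\langle\lambda,u_\rho\rangle D_\rho$, a multiple of which is principal. The claim follows.

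By \eqref{theta} and Grothendieck--Riemann--Roch we get $f_*\Theta_{\Sigma'}(\lambda)=\Theta_\Sigma(\lambda)$. The orbit of a maximal cone of $\Sigma'$ maps isomorphically onto the orbit of the maximal cone of $\Sigma$ containing it, so $f_*$ preserves degrees. Finally, $\Td(M)\in A(\Sigma')$ is the pull-back of $\Td(M)\in A(\Sigma)$. The projection formula completes the proof.
\end{proof}

Taking the fine subdivision, we see from \eqref{theta} that $\eps_M(\lambda)$ only depends on the integers $\lfloor\lambda(F)\rfloor$. We call $\lambda$ \emph{generic} if $\lambda(F)\notin\Z$ for all flats $F\neq\emptyset,E$. The generic points form an open subset of full measure in $T_M$. The function $\eps_M$ is bounded, and it is locally constant on this subset.

\begin{lemma}\label{mean}
We have $\int_{T_M}\Theta_\Sigma(\lambda)\,d\lambda=1$. In particular,
\[
  h^0(M)=\int_{T_M}\eps_M(\lambda)\,d\lambda .
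\]
\end{lemma}

\begin{proof}
Write $Q(z)e^{-tz}=1+\sum_{a\geq1}g_a(t)z^a$. Since $\int_0^1Q(z)e^{-tz}dt=1$, each $g_a$ has mean value zero on $[0,1]$. Now expand the product $\Theta_\Sigma(\lambda)$. A non-constant monomial $\prod z_\rho^{a_\rho}$ vanishes unless the rays occurring in it span a cone. If they do, their generators are part of a lattice basis. The corresponding numbers $t_\rho=\{\langle\lambda,u_\rho\rangle\}$ are then independent and uniformly distributed in $[0,1)$. So the coefficient $\prod g_{a_\rho}(t_\rho)$ has mean value zero.
\end{proof}

\section{Modifications and parallel connections}

We now determine how $\eps_M$ changes under some matroid operations. The first one does not change the fan at all.

\begin{remark}\label{parallel}
Let $e$ and $e'$ be parallel in $M$. Forgetting the coordinate $x_e$ is an isomorphism $X_M\to X_{M\setminus e}$ which preserves the Chern roots. Hence $\eps_M(\lambda)=\eps_{M\setminus e}(\lambda')$, where $\lambda'_{e'}=\lambda_e+\lambda_{e'}$ and the other coordinates are unchanged.
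\end{remark}

The Todd genus is not invariant under tropical modifications. The twisted Euler characteristic is, in the following sense.

\begin{proposition}\label{deletion}
Assume that $e$ is not a coloop of $M$ and that $\lambda_e=0$. Then $\eps_M(\lambda)=\eps_{M\setminus e}(\lambda)$.
\end{proposition}

\begin{proof}
By remark \ref{parallel} we can assume that $\{e\}$ is a flat. By \cite[proposition 3.10]{FR}, the projection $\pi:\trop(M)\to\trop(M\setminus e)$ is the modification along $\trop(M/e)$ given by the function
\[
  \varphi(x)=\min\big\{t: e\in\cl_M(\{i\neq e:x_i\leq t\})\big\}.
\]
That is, $\trop(M)$ consists of the graph of $\varphi$ together with the half-lines in direction $V_{\{e\}}$ which start on the graph over $\trop(M/e)$.

Let $\Sigma$ be the fine subdivision of $X_{M\setminus e}$. Lift its cones to the graph, and add the cones spanned by $V_{\{e\}}$ and the lift of a cone contained in $X_{M/e}$. This gives a unimodular fan $\widetilde\Sigma$ with support $|X_M|$. The function of a lifted ray is $z_\rho\circ\pi$, and the function of the new ray is $z=\varphi-x_e$. The pull-back $\pi^*:A(\Sigma)\to A(\widetilde\Sigma)$ sends the monomial of a maximal cone to that of its lift, so it preserves degrees. Since $\lambda_e=0$, we have
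\begin{equation}\label{d1}
  \Theta_{\widetilde\Sigma}(\lambda)=Q(z)\,\pi^*\Theta_\Sigma(\lambda).
\end{equation}

Let us compare the Chern roots, using some $j\neq e$. For $x\in\trop(M)$ we have $x_e\leq\varphi(x)$. The rank of $\{i:x_i\leq t\}$ exceeds that of $\{i\neq e:x_i\leq t\}$ by one if $x_e\leq t<\varphi(x)$, and the two ranks agree otherwise. By \eqref{greedy} we get an equality of multisets
\[
  R_M(x)\cup\{\varphi(x)-x_j\}=R_{M\setminus e}(\pi x)\cup\{x_e-x_j\}.
\]
Taking power sums shows that $\widetilde\Sigma$ is admissible. In $A(\widetilde\Sigma)$ we have $x_e-x_j=0$ and $\varphi-x_j=z$. Therefore
\begin{equation}\label{d2}
  \Td(M)\,Q(z)=\pi^*\Td(M\setminus e).
\end{equation}
Equations \eqref{d1} and \eqref{d2} give $\Td(M)\Theta_{\widetilde\Sigma}(\lambda)=\pi^*\big(\Td(M\setminus e)\Theta_\Sigma(\lambda)\big)$, and we take degrees.
\end{proof}

Let $M_1$ and $M_2$ be matroids whose ground sets have exactly one element $e$ in common. Their \emph{parallel connection} is the matroid on $E_1\cup E_2$ whose flats are the sets which meet each $E_i$ in a flat of $M_i$.

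\begin{lemma}\label{product}
Let $M$ be the parallel connection of $M_1$ and $M_2$. For $\lambda\in\Lambda_M$, let $\lambda^{(i)}\in\Lambda_{M_i}$ be the vector which agrees with $\lambda$ on $E_i\setminus e$. Then
\[
  h_M(u)=h_{M_1}(u)\,h_{M_2}(u)\qquad\text{and}\qquad \eps_M(\lambda)=\eps_{M_1}(\lambda^{(1)})\,\eps_{M_2}(\lambda^{(2)}).
\]
\end{lemma}

\begin{proof}
Represent points modulo $L$ by vectors with $x_e=0$. The description of the flats shows that $X_M=X_{M_1}\times X_{M_2}$ (see also \cite[section 3]{LRS2}), and the linear function $\lambda$ is the sum of $\lambda^{(1)}$ and $\lambda^{(2)}$. We have $M/e=M_1/e\oplus M_2/e$. So for $j=e$ the Chern roots satisfy $R_M=R_{M_1}\cup R_{M_2}$. Hence a product of admissible fans is admissible. On such a product, all classes in question and the degree map are products.
\end{proof}

\begin{example}\label{circuit}
Let $C=U_{k,k+1}$ be a circuit, with $k\geq2$. Let $\Sigma$ consist of the cones spanned by at most $k-1$ of the vectors $V_{\{i\}}$. The functions of the $k+1$ rays are $\max_lx_l-x_i$. They all have the same class $\alpha$, and $\deg\alpha^{k-1}=1$. A basis of minimal weight omits one largest coordinate. Hence $\Sigma$ is admissible and $\Td(C)=Q(\alpha)^{-1}$. Put $s=\sum_i\{\lambda_i\}\in\{0,\ldots,k\}$. Then
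\[
  \eps_C(\lambda)=(-1)^{k-1}\deg\big(Q(\alpha)^ke^{-s\alpha}\big)=(-1)^{k-1}\chi\big(\PP^{k-1},\OO(-s)\big).
\]
This is $0$ for $1\leq s\leq k-1$, and it is $1$ for $s=k$.
\end{example}

Combining these results, we can treat series extensions.

\begin{proposition}\label{series}
Let $M'$ be obtained from $M$ by replacing an element $e$ by $k\geq2$ elements $e_1,\ldots,e_k$ in series. Let $\lambda\in\Lambda_{M'}$ with $\lambda_{e_i}\notin\Z$ for all $i$, and put $\mu_i=1-\{\lambda_{e_i}\}$. Define $\lambda'\in\Lambda_M$ by $\lambda'_e=\sum_i\lambda_{e_i}$, leaving the other coordinates unchanged. Then
\[
  \eps_{M'}(\lambda)=\begin{cases}\eps_M(\lambda'), & \text{if } \mu_1+\ldots+\mu_k<1,\\ 0, & \text{else.}\end{cases}
\]
\end{proposition}

\begin{proof}
Let $P$ be the parallel connection of $M$ and the circuit $C$ on $\{e,e_1,\ldots,e_k\}$. Then $M'=P\setminus e$, and $e$ is not a coloop of $P$. Extend $\lambda$ by $\lambda_e=0$. Proposition \ref{deletion} and lemma \ref{product} give
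\[
  \eps_{M'}(\lambda)=\eps_P(\lambda)=\eps_M(\lambda')\cdot\eps_C\big(-\textstyle\sum_i\lambda_{e_i},\lambda_{e_1},\ldots,\lambda_{e_k}\big).
\]
The fractional parts of the arguments of $\eps_C$ add up to
\[
  s=\{\textstyle\sum_i\mu_i\}+k-\sum_i\mu_i=k-\lfloor\sum_i\mu_i\rfloor\geq1 .
\]
Now apply example \ref{circuit}.
\end{proof}

\section{Series-parallel extensions}

By lemma \ref{mean}, the Todd genus of $M$ only records the mean value of $\eps_M$. By proposition \ref{series}, a series extension pushes one coordinate of $\lambda$ towards small positive values. By remark \ref{parallel}, a parallel extension adds coordinates. Using both operations, we can concentrate the measure near any point of $T_M$.

\begin{definition}
Fix $e_0\in E$, an integer $k\geq2$, and integers $b_e\geq 1$ for $e\neq e_0$. We construct the matroid $M_{b,k}$ by replacing each $e\neq e_0$ by $b_e$ parallel copies, and then replacing each of these copies by $k$ elements in series. We write $|b|=\sum_eb_e$.
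\end{definition}

The matroid $M_{b,k}$ is simple and has rank $d+1+|b|(k-1)$. It is connected if $M$ is, and it is representable over every field over which $M$ is.

Let $\nu_k$ be the probability distribution on $[0,1]$ with density $k(1-t)^{k-1}$. Its mean is $1/(k+1)$, and its variance is $k/((k+1)^2(k+2))<1/(k+1)^2$.

\begin{theorem}\label{localisation}
Let $\xi\in\Lambda_M$ be the random vector whose coordinates $\xi_e$, $e\neq e_0$, are independent, with $\xi_e$ a sum of $b_e$ independent variables of distribution $\nu_k$. Then
\[
  h^0(M_{b,k})=(k!)^{-|b|}\;\EE\big[\eps_M(\xi)\big].
\]
\end{theorem}

\begin{proof}
We apply lemma \ref{mean} to $M_{b,k}$. For a uniformly distributed point $\lambda$ of its torus, the coordinates other than $\lambda_{e_0}$ are independent and uniform in $\R/\Z$. Hence the $|b|$ copies give independent vectors $(\mu_1,\ldots,\mu_k)$ as in proposition \ref{series}, each uniform in $(0,1)^k$.

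Apply that proposition to each copy in turn. It shows that $\eps_{M_{b,k}}(\lambda)$ vanishes unless each of these vectors lies in the simplex $\sum_i\mu_i<1$. This event has probability $(k!)^{-|b|}$. Conditioned on it, the vectors are independent and uniform in the simplex. The coordinate which proposition \ref{series} assigns to a copy is congruent to $1-\sum_i\mu_i$ modulo $\Z$, and this number has distribution $\nu_k$. Finally, by remark \ref{parallel} we pass to $M$ by adding the coordinates of parallel copies. The resulting point of $T_M$ is distributed like the class of $\xi$.
\end{proof}

\begin{corollary}\label{criterion}
For any matroid $M$, the following are equivalent.
\begin{enumerate}
\item $\eps_M(\lambda)\geq0$ for all generic $\lambda$.
\item $h^0(M')\geq0$ for all matroids $M'$ obtained from $M$ by series and parallel extensions.
\end{enumerate}
\end{corollary}

\begin{proof}
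The maps $\lambda\mapsto\lambda'$ of remark \ref{parallel} and proposition \ref{series} are surjective homomorphisms of tori, so they preserve the measures. Thus (1) implies that $\eps_{M'}\geq0$ almost everywhere, and (2) follows from lemma \ref{mean}.

Conversely, let $\lambda$ be generic. We can assume that $0<\lambda_e\leq1$ for all $e\neq e_0$. Take $b_e=\lceil(k+1)\lambda_e\rceil$ and let $k\to\infty$. The mean of $\xi_e$ tends to $\lambda_e$, and its variance is less than $1/(k+1)$. So $\xi$ converges to $\lambda$ in probability. As $\eps_M$ is bounded and constant near $\lambda$, theorem \ref{localisation} gives
\[
  \eps_M(\lambda)=\lim_{k\to\infty}(k!)^{|b|}\,h^0(M_{b,k}).
\]
Hence (2) implies (1).
\end{proof}

\section{Projective planes}

It remains to find a matroid whose twisted Euler characteristic is negative at a generic point. We start with a formula in rank $3$.

\begin{lemma}\label{rankthree}
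Let $M$ be a simple matroid of rank $3$ and let $\lambda\in\Lambda_M$. Put $s=\sum_{i\in E}\{\lambda_i\}$, and $a_G=\lfloor\sum_{i\in G}\{\lambda_i\}\rfloor$ for each flat $G$ of rank $2$. Then
\[
  \eps_M(\lambda)=\frac{(s-1)(s-2)}2-\sum_G\binom{a_G}2 .
\]
\end{lemma}

\begin{proof}
We use the fine subdivision. The class $\alpha=\sum_{F\ni i}z_F$ does not depend on $i$, and $z_{\{i\}}=\alpha-\sum_{G\ni i}z_G$. From this one reads off that $\alpha z_G=0$, that $z_Gz_{G'}=0$ for $G\neq G'$, and that $\deg\alpha^2=1$ and $\deg z_G^2=-1$. We have $\eps_M(\lambda)=\deg(\tau e^D)$, where
\[
  \tau=\Td(M)\prod_FQ(z_F),\qquad D=-\sum_F\{\lambda(F)\}z_F=-s\alpha+\sum_Ga_Gz_G .
\]
Evaluating $c_1$ on the rays gives $c_1=3\alpha-\sum_F\rank(F)z_F$. So the part of $\tau$ of degree $1$ is
\[
  \tau_1=\tfrac12\Big(c_1+\sum_Fz_F\Big)=\tfrac12\Big(3\alpha-\sum_Gz_G\Big).
\]
Moreover, $\deg\tau=\eps_M(0)$. By proposition \ref{deletion}, this number can be computed after deleting all elements outside a basis. Then the Chern roots are linear and the fan of $\PP^2$ is admissible, so $\deg\tau=\chi(\OO_{\PP^2})=1$. Altogether,
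\[
  \eps_M(\lambda)=1+\deg\big(\tau_1D+\tfrac12D^2\big)=1+\tfrac12\Big(-3s+\sum_Ga_G\Big)+\tfrac12\Big(s^2-\sum_Ga_G^2\Big).\qedhere
\]
\end{proof}

\begin{example}\label{plane}
Let $M$ be the projective plane over $\FF_q$. It has $n=q^2+q+1$ points and $n$ lines, and each line has $q+1$ points. Choose $\lambda\in\Lambda_M$ with $\{\lambda_i\}=(q^2+1)/n$ for all $i$. Then $s=q^2+1$. On each line, the fractional parts add up to
\[
  (q+1)(q^2+1)/n=q+1/n .
\]
So $\lambda$ is generic, and lemma \ref{rankthree} gives
\[
  \eps_M(\lambda)=\binom{q^2}2-n\binom q2=-\binom q2<0 .
\]
This is the numerical form of the failure of Kawamata--Viehweg vanishing found in \cite{CT}.
\end{example}

By corollary \ref{criterion}, some series-parallel extension of this plane violates the sign rule. We can name one.

\begin{theorem}\label{negative}
Let $M$ be the projective plane over $\FF_q$ and let $n=q^2+q+1$. Put $k=n^6-1$, and $b_e=(q^2+1)n^5$ for all $e\neq e_0$. Then $h^0(M_{b,k})<0$.
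\end{theorem}

\begin{proof}
Let $\xi$ be the random vector of theorem \ref{localisation}, and let $\lambda$ be its mean. For $e\neq e_0$ we have $\lambda_e=(q^2+1)/n$, and the variance of $\xi_e$ is less than $n^{-6}$. Since the coordinates add up to zero, also $\{\lambda_{e_0}\}=(q^2+1)/n$. So $\lambda$ is the point of example \ref{plane}. For each of the $2n$ flats $F\neq\emptyset,E$, the number $\lambda(F)$ has distance at least $1/n$ from $\Z$.

If $e_0\in F$, then $\xi(F)=-\xi(E\setminus F)$. So in any case $\pm\xi(F)$ is a sum of fewer than $n$ of the independent variables $\xi_e$, and its variance is less than $n^{-5}$. By Chebyshev's inequality, the event $|\xi(F)-\lambda(F)|\geq1/n$ has probability less than $n^{-3}$. Hence, outside an event of probability $\delta<2/n^2$, we have $\lfloor\xi(F)\rfloor=\lfloor\lambda(F)\rfloor$ for all $F$. Then
\[
  \eps_M(\xi)=\eps_M(\lambda)\leq-1 .
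\]
On the exceptional event we use lemma \ref{rankthree}. As $0\leq s\leq n-1$ and $n\geq7$, it gives $\eps_M\leq\binom{n-2}2\leq n^2/2-1$. Therefore
\[
  \EE\big[\eps_M(\xi)\big]\leq-(1-\delta)+\delta\,(n^2/2-1)=-1+\delta n^2/2<0 .
\]
The claim follows from theorem \ref{localisation}.
\end{proof}

\section{The sign rule and the characteristic}

We first explain why the sign rule holds in characteristic zero. This is a direct consequence of a classical vanishing theorem, and we include it for completeness.

\begin{proposition}\label{charzero}
If $M$ is representable over a field of characteristic zero, then $h^i(M)\geq0$ for all $i$.
\end{proposition}

\begin{proof}
We can choose a representation over $\C$. Let $\Sigma$ be the fine subdivision, and let $W\subseteq Y_\Sigma$ be the wonderful compactification of the projective arrangement complement. It is smooth and projective. Its boundary $D=\sum_FD_F$ has simple normal crossings, and $W\setminus D$ is affine. Integration over $W$ is the degree map of $A(\Sigma)$, and $c_k$ restricts to the $k$-th Chern class of $T_W(-\log D)$ (see \cite[sections 7 and 8]{BEST}).

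For a generic rational $\lambda$, put $\mathcal L=\OO_W(-\sum_F\lfloor\lambda(F)\rfloor D_F)$. We have $\Td(W)=\Td(T_W(-\log D))\prod_FQ(D_F)$, so Hirzebruch--Riemann--Roch gives
\begin{equation}\label{hrr}
  \chi\big(W,\Omega^i_W(\log D)\otimes\mathcal L^{-1}\big)=\deg\big(\omega_i\Td(M)\Theta_\Sigma(\lambda)\big).
\end{equation}
If $N\lambda$ is integral, then $\mathcal L^N\cong\OO_W(\sum_Fm_FD_F)$ with $m_F=N\{\lambda(F)\}$, so $0<m_F<N$ for all $F$. For such a line bundle, and with $W\setminus D$ affine, Esnault and Viehweg proved that
\[
  H^l\big(W,\Omega^i_W(\log D)\otimes\mathcal L^{-1}\big)=0\qquad\text{for } i+l\neq d
\]
\cite[section 6]{EV}. Hence $(-1)^{d-i}$ times the right hand side of \eqref{hrr} is non-negative. By local constancy this holds for all generic $\lambda$. Now integrate over $T_M$ and use lemma \ref{mean}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
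Let $K$ be a field. The sign rule \eqref{rule} holds for all matroids representable over $K$ if and only if $K$ has characteristic zero.

More precisely, for each prime $p$ there is a constant $c>0$ with the following property. For every sufficiently large $d$ there is a simple connected matroid $M$ of rank $d+1$, representable over $\FF_p$, such that
\[
  (-1)^{d-i}\chi^i(M)<0\qquad\text{for all } 0\leq i\leq cd .
\]
\end{theorem}

\begin{proof}
By proposition \ref{charzero} it suffices to prove the second statement. Let $M_0$ be the matroid of theorem \ref{negative} for $q=p$, and let $d_0+1$ be its rank. Since $h^0(M_0)<0$, we can choose $\eta>0$ with
\[
  h^0(M_0)+\sum_{l\geq1}|h^l(M_0)|\,\eta^l<0 .
\]
Let $d\geq2d_0$ and $N=d-d_0$. We obtain $M$ from $M_0$ by $N$ successive parallel connections with a triangle. It is simple, connected, representable over $\FF_p$, and of rank $d+1$. By lemma \ref{product} and example \ref{triangle} we have $h_M(u)=2^{-N}(1+u)^Nh_{M_0}(u)$, that is,
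\[
  h^i(M)=2^{-N}\sum_{l}h^l(M_0)\binom N{i-l}.
\]
Put $c=\eta/(2+2\eta)$ and let $i\leq cd$. Then $i\leq\eta N/(1+\eta)$, so $i/(N-i)\leq\eta$. It follows that $\binom N{i-l}\leq\eta^l\binom Ni$ for all $l\geq0$. By the choice of $\eta$ we get $h^i(M)<0$.
\end{proof}

For $d=2$, the Bogomolov--Miyaoka--Yau inequality $c_1^2\leq3c_2$ can be written as $\deg c_1^2\leq9h^0$, and it holds for all matroids \cite{Mannino}. In this form it has no analogue in high dimension.

\begin{corollary}
Let $d$ be sufficiently large.
\begin{enumerate}
\item There is a binary matroid of rank $d+1$ whose vector of Chern numbers lies outside the closed convex cone spanned by those of the matroids of rank $d+1$ representable in characteristic zero.
\item There is no constant $C>0$ such that $\deg(-c_1)^d\leq C\,h^0(M)$ for all matroids $M$ of rank $d+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The number $h^0$ is a linear form in the Chern numbers. It is non-negative on the cone in (1) by proposition \ref{charzero}, and negative on the matroid of theorem \ref{main}. This proves (1). The same matroid proves (2), because $-c_1$ is convex and so $\deg(-c_1)^d\geq0$.
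\end{proof}

\begin{remark}\label{open}
We leave three questions unanswered.

First, we do not know the smallest $d$ for which the Todd genus can have the wrong sign. It is at least $4$ by remark \ref{low}, and less than $6\cdot10^{10}$ by theorem \ref{negative} with $q=2$. We made no attempt to optimise the upper bound.

Second, the Todd genus of a compact smooth tropical variety in the sense of \cite[section 6]{FR} is the sum of the numbers $\chi^0$ of its vertices. Theorem \ref{main} shows that its sign cannot be established one vertex at a time. It does not provide a compact variety for which the sum has the wrong sign.

Third, we were not able to decide whether the Miyaoka--Yau inequality
\[
  \deg\big((2(d+1)c_2-d\,c_1^2)(-c_1)^{d-2}\big)\geq0
\]
holds for all matroids.
\end{remark}

\begin{thebibliography}{HSWW}

\bibitem[AHK]{AHK} K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

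\bibitem[BEST]{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023); arXiv:2103.08021.

\bibitem[BS]{BS} N.~Budur and M.~Saito, \emph{Jumping coefficients and spectrum of a hyperplane arrangement}, Math. Ann. \textbf{347} (2010), 545--579.

\bibitem[CT]{CT} P.~Cascini and H.~Tanaka, \emph{Smooth rational surfaces violating Kawamata--Viehweg vanishing}, Eur. J. Math. \textbf{4} (2018); arXiv:1607.08542.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[EFL]{EFL} C.~Eur, A.~Fink and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[FR]{FR} G.~Fran\c{c}ois and J.~Rau, \emph{The diagonal of tropical matroid varieties and cycle intersections}, Collect. Math. \textbf{64} (2013); arXiv:1012.3260.

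\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[HSWW]{HSWW} S.~Hiatt, C.~Simpson, B.~Wang and C.~Wu, \emph{Topology and Euler characteristics of tropical varieties}, arXiv:2606.10817.

\bibitem[LS]{LS} Y.~Li and S.~Shao, \emph{Series-parallel extensions and Ehrhart positivity}, arXiv:2610.03122.

\bibitem[LRS1]{LRS1} L.~L\'opez de Medrano, F.~Rinc\'on and K.~Shaw, \emph{Chern--Schwartz--MacPherson cycles of matroids}, Proc. Lond. Math. Soc. \textbf{120} (2020); arXiv:1707.07303.

\bibitem[LRS2]{LRS2} L.~L\'opez de Medrano, F.~Rinc\'on and K.~Shaw, \emph{Chern classes of tropical manifolds}, arXiv:2309.00229.

\bibitem[M]{Mannino} E.~Mannino, \emph{Chern numbers of matroids}, arXiv:2310.01956.

\bibitem[O]{Oxley} J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

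\bibitem[Sh]{Shaw} K.~Shaw, \emph{A tropical intersection product in matroidal fans}, SIAM J. Discrete Math. \textbf{27} (2013), 459--491.

\bibitem[So]{Sokal} A.~Sokal, \emph{Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. \textbf{13} (2004), 221--261.

\end{thebibliography}

\end{document}
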